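\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\tT}{\widetilde\Theta}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Enumeration of phylogenetic networks]{Enumeration of phylogenetic networks with given numbers of leaves and reticulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A15, 05A16, 05C30}

\begin{abstract}
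In a binary phylogenetic network, each inner vertex either splits one edge into two or merges two edges into one. Vertices of the second kind are called reticulations. The asymptotic number of networks with $n$ leaves and $k$ reticulations has been known when $k$ is small compared with $n$. We determine it in the whole remaining range. The proof starts from a Pr\"ufer-like code which turns a network into a set partition, and passes through an exact formula related to the zeros of the Airy function. We also find the asymptotic number of vertex-labeled networks, which McDiarmid, Semple and Welsh had estimated up to an exponential factor, and the limit law of their number of leaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A {\em network} with $n\ge1$ leaves is a finite acyclic directed graph, possibly with double edges, whose vertices are of four kinds. Listed with their indegree and outdegree, these are one {\em root} $(0,1)$, $n$ {\em leaves} $(1,0)$, {\em tree vertices} $(1,2)$ and {\em reticulations} $(2,1)$. The leaves are labeled bijectively by $[n]:=\{1,\ldots,n\}$. Isomorphisms act on vertices and edges and preserve the leaf labels, and isomorphic networks are identified. We always write $k$ for the number of reticulations and put
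$$N=n+k.$$
A network then has $N-1$ tree vertices, $2N$ vertices in all, and $2n+3k-1$ edges. It is {\em simple} if it has no double edge. The simple networks are the rooted binary phylogenetic networks of evolutionary biology.

Let $G_{n,k}$ be the number of simple networks with $n$ leaves and $k$ reticulations. For odd $V$, let $L_V$ be the number of simple networks with $V$ non-root vertices when all these vertices, and not only the leaves, are labeled by $[V]$. McDiarmid, Semple and Welsh \cite{MSW} proved that $L_V=V^{3V/2}e^{O(V)}$, which leaves even the exponential factor undetermined. The following problem was singled out as unsolved by Fuchs, Gittenberger and Mansouri \cite{FGM}.

\begin{prob}\label{prob}
Find the asymptotic number of phylogenetic networks, that is, asymptotic equivalents of $G_{n,k}$ and of $L_V$.
\end{prob}

Earlier work goes in two directions. The first assumes few reticulations. For fixed $k$ one has
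\begin{equation}\label{eq:few}
G_{n,k}\sim\binom nk 2^{n+k-1/2}n^{n+k-1}e^{-n},
\end{equation}
see Mansouri \cite{Man}. This was extended to $k=o(n^{1/3})$ by Fuchs, Steel and Zhang \cite{FSZ} and to $k=o(n^{1/2})$ by Yu and Zhang \cite{YZ1}. Batle \cite{Bat} used automorphism weights to count networks exactly for given $k$, and obtained finer estimates in restricted ranges of $k$.

The second direction assumes that the network is {\em tree-child}, which means that every non-leaf vertex has a child that is not a reticulation. Fuchs, Yu and Zhang \cite{FYZ} counted these networks up to a bounded factor by the method of Elvey Price, Fang and Wallner \cite{EFW}, and their result was recently sharpened in \cite{PV,Airy}. As far as we know, the exponential growth rate was known neither for $L_V$ nor for $G_{n,k}$ with $k$ of order $n$ or larger.

We encode networks in a form modeled on the work of Shin and Zeng \cite{SZ} on trees with given indegree sequence. They describe a rooted tree by the set partition formed by its child-groups, order the blocks by their maxima, and recover the parents by a Pr\"ufer-like pruning. They also relate the {\em global} orientation of a tree, defined by the root, to the {\em local} one, which goes from the smaller label to the larger. For a network the obstacle is acyclicity, which is a global condition. We prune the network so as to produce labels for which its orientation is the local one. Acyclicity then holds automatically, and only the partition into child-groups has to be recorded.

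A network is {\em ordered} if the two edges entering each reticulation are given an order. Let $\cO_{n,k}$ be the set of ordered networks with $n$ leaves and $k$ reticulations. A set partition into singletons and pairs is {\em ballot} if, when the blocks are listed by increasing maxima, no initial part of the list has more singletons than pairs. Let $\Pi_{n,k}$ be the set of ballot partitions of $[2n+3k-2]$ of type $1^k2^{N-1}$, that is, with $k$ singletons and $N-1$ pairs.

\begin{thm}\label{thm:code}
For $n\ge1$ and $k\ge0$, the Pr\"ufer-like code of Section~\ref{sec:code} is a bijection from $\cO_{n,k}$ to $\Pi_{n,k}$.
\end{thm}

For $k=0$ this is a variant of the correspondence between binary trees and perfect matchings \cite{ES,DH}. Related encodings of tree-child networks by words appear in \cite{FYZ,PB}.

Theorem~\ref{thm:code} gives a recurrence for the weighted number
$$W_{n,k}=\sum_X\frac1{\abs{\Aut X}},$$
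where $X$ ranges over all networks, simple or not, with $n$ leaves and $k$ reticulations. Our second result solves this recurrence. Let $a_1>a_2>\cdots$ be the zeros of the Airy function $\Ai$, so that $a_1=-2.338\ldots$, and let $B$ be the area under the standard Brownian excursion. By a formula of Darling and Louchard (see \cite{Jan}), for $\re u>0$ we have
\begin{equation}\label{eq:theta}
\Theta(u):=\sum_{l\ge1}e^{a_lu}=\sum_{m\ge0}\theta_mu^{3(m-1)/2},
\qquad\text{where}\quad
\theta_m=\frac{(-\sqrt2)^m\,\E B^m}{2\sqrt\pi\,m!}.
\end{equation}

\begin{thm}\label{thm:exact}
Let $n\ge1$, $k\ge0$ and $b_m=N+(m-1)/2$. Then
\begin{equation}\label{eq:exact}
W_{n,k}=2^N\sum_{m=0}^k\theta_m\,\Gamma(b_m)\,[v^{k-m}]\Bigl(1-v+\frac{v^2}3\Bigr)^{-b_m}.
\end{equation}
\end{thm}

The proof also expresses $W_{n,k}$ as an integral, from which we derive our main result. For $k\ge1$ define $\sigma\in(0,1)$, $P$ and $H$ by
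\begin{equation}\label{eq:sigma}
\frac nN=\frac{3\sigma^2}{1+\sigma+\sigma^2},\qquad
P=(3N)^{1/3},\qquad
H=\frac{3N\sigma(2+\sigma)}{(1-\sigma)(1+\sigma+\sigma^2)^2}.
\end{equation}

\begin{thm}\label{thm:main}
Let $(n,k)$ vary so that $n\ge1$ and $k\to\infty$.
\begin{enumerate}[\rm(a)]
\item If $n/N^{1/3}\to\infty$, then
$$G_{n,k}\sim e^{-(1-\sigma^2)/4}\cdot
\frac{6^N(N-1)!\,(1-\sigma)^n}{(1-\sigma^3)^N\sqrt{2\pi H}}\;
\Theta\left(\frac{(1-\sigma)P}{(1-\sigma^3)^{1/3}}\right).$$
\item If $n=O(N^{1/3})$, then
$$G_{n,k}\sim e^{-1/4}\cdot\frac{6^N(N-1)!\,e^{a_1P}}{P}\,\Ai\left(a_1+\frac nP\right).$$
\end{enumerate}
\end{thm}

Any sequence of pairs $(n,k)$ with $N\to\infty$ has a subsequence to which (a), (b) or \eqref{eq:few} applies. The next theorem therefore completes the solution of Problem~\ref{prob}.

\begin{thm}\label{thm:vertex}
As $V\to\infty$ through odd values,
$$L_V\sim\gamma\,V^{-1/6}\,e^{a_1(3V/2)^{1/3}}\Bigl(\frac3{e^3}\Bigr)^{V/2}V^{3V/2},
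\qquad
\gamma=2\pi\sqrt6\,\Bigl(\frac23\Bigr)^{2/3}e^{3/4}\Ai'(a_1)=17.4\ldots.$$
For each fixed $n\ge1$, the proportion of these networks having $n$ leaves tends to $e^{-1}/(n-1)!$.
\end{thm}

Sections~\ref{sec:code} to~\ref{sec:vertex} contain the proofs of Theorems~\ref{thm:code} to~\ref{thm:vertex}, in that order. Section~\ref{sec:open} raises a question about formula \eqref{eq:exact}.

Some conventions will be used throughout. The letters $C$ and $\delta$ denote positive absolute constants which may change from line to line, and $f\asymp g$ means $\delta g\le f\le Cg$. Powers take their principal values unless stated otherwise. We set
$$\psi(v)=1-v+\frac{v^2}3,\qquad \varphi(v)=v\psi(v)=\frac{1-(1-v)^3}3.$$
Apart from \eqref{eq:theta}, the only fact about $B$ that we need is $\log\Pr(B>x)\sim-6x^2$ as $x\to\infty$ (see \cite{JL}). It implies $\E e^{sB}\le Ce^{s^2/22}$ for $s\ge0$, and hence
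\begin{equation}\label{eq:growth}
\sum_{m\ge0}\abs{\theta_m}\abs u^{3(m-1)/2}\le C\abs u^{-3/2}e^{\abs u^3/11}.
\end{equation}
The second series in \eqref{eq:theta} thus continues $\Theta$ analytically to $\mathbb C\setminus(-\infty,0]$.

\section{Proof of Theorem \ref{thm:code}}\label{sec:code}
Put $M=2n+3k-2$. We label the edges of $X\in\cO_{n,k}$ by $M,M-1,\ldots,0$, pruning $X$ from its leaves.

\step{The Pr\"ufer-like code}
Start with a stack holding the edges that enter the leaves $1,\ldots,n$, the last one on top. Repeat the following operations while the stack is not empty.
\begin{enumerate}[(i)]
\item Remove the top edge and give it the largest unused label.
\item Let $x$ be the tail of this edge. If all edges leaving $x$ are now labeled, put the edges entering $x$ on the stack, in their given order if there are two.
\end{enumerate}
No edge enters the stack twice, and every edge gets a label. Indeed, if some edge did not, acyclicity would provide an unlabeled edge whose head has no unlabeled outgoing edge, and such an edge has been put on the stack. An edge is labeled after all the edges below it, so the edge leaving the root gets the label $0$.

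The {\em child-group} of a tree vertex or a reticulation is the set of labels of the edges leaving it. The child-groups form a partition $\phi(X)$ of $[M]$ of type $1^k2^{N-1}$.

When the label $i\ge1$ is assigned, the size of the stack changes by $-1$ if $i$ is the larger element of a pair, by $0$ if it is the smaller element of a pair, and by $+1$ if it is a singleton. The initial size is $n=1+(N-1)-k$. So, just before $i$ is assigned, the size is
\begin{equation}\label{eq:stack}
1+\#\{\text{pairs with maximum}\le i\}-\#\{\text{singletons}\le i\}.
\end{equation}
As this number is positive, $\phi(X)$ belongs to $\Pi_{n,k}$.

\begin{ex}
Let $X$ have root $o$, tree vertices $x,y$, a reticulation $z$ and leaves $1,2$, with edges $ox$, $xy$, $xz$, $yz$, $y1$, $z2$, where $xz$ precedes $yz$. The labels $5,4,3,2,1,0$ go to $z2$, $yz$, $xz$, $y1$, $xy$, $ox$. The child-groups of $x$, $y$, $z$ give $\phi(X)=1\,3/2\,4/5$.
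\end{ex}

\step{The inverse mapping}
Let $\pi\in\Pi_{n,k}$. Create a root, $n$ leaves, a tree vertex for each pair of $\pi$ and a reticulation for each singleton. Assign the block $\{0\}$ to the root. Give one {\em slot} to each leaf and each tree vertex, and two ordered slots to each reticulation. Put the slots of the leaves $1,\ldots,n$ on a stack. For $i=M,M-1,\ldots,0$, let $x$ be the vertex whose block contains $i$, and proceed as follows.
\begin{enumerate}[(i)]
\item Remove the top slot and draw an edge from $x$ into this slot.
\item If $i$ is the minimum of its block, put the slots of $x$ on the stack.
\end{enumerate}
The size of the stack before step $i$ is again \eqref{eq:stack}. It is positive because $\pi$ is ballot, and it equals $1$ for $i=0$. So every step can be performed and every slot is filled.

Now name each non-leaf vertex by the minimum of its block. If step $i$ draws an edge from $x$ to a non-leaf vertex $y$, then the slots of $y$ were stacked at an earlier step, so $x\le i<y$. Thus the edges between non-leaf vertices carry the local orientation. Hence the graph is acyclic and belongs to $\cO_{n,k}$.

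If each edge is identified with the slot that it fills, the two procedures have the same stack at every step, by induction on the step. They are therefore inverse to each other. This proves Theorem~\ref{thm:code}.

\begin{lem}\label{lem:rec}
The automorphism group of a network has order dividing $2^k$, and $\abs{\cO_{n,k}}=2^kW_{n,k}$. Moreover $W_{n,0}=(2n-3)!!$ and, with the convention $W_{0,k}=0$,
\begin{equation}\label{eq:rec}
W_{n,k}=(2n+3k-3)\,W_{n-1,k}+\tfrac12W_{n+1,k-1}\qquad(n,k\ge1).
\end{equation}
\end{lem}

\begin{proof}
An automorphism of an ordered network preserves the edge labels, so it is trivial. Hence $\Aut X$ acts freely on the $2^k$ ways of ordering a network $X$, and its orbits are the ordered networks arising from $X$. This proves the first sentence.

The set $\Pi_{n,0}$ consists of all perfect matchings of $[2n-2]$. For $k\ge1$, delete the block containing $M$ from a partition in $\Pi_{n,k}$ and relabel the other elements increasingly. If the block is a singleton, we get an arbitrary element of $\Pi_{n+1,k-1}$. If it is one of the $M-1$ possible pairs, then $n\ge2$ and we get an arbitrary element of $\Pi_{n-1,k}$. Dividing by $2^k$ gives \eqref{eq:rec}.
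\end{proof}

\begin{rmk}
We claim no priority for the elementary recurrence \eqref{eq:rec}. Up to normalization it is the recurrence of the words of Pons and Batle \cite{PB}. Their conjectured identity, first proved by Lin et al.\ (see \cite{YZ2}), says in our notation that there are $\abs{\Pi_{n,k}}\,N!/n!$ tree-child networks with $N$ leaves and $k$ reticulations. So the asymptotics of $W_{1,k}$ amounts to that of maximally reticulated tree-child networks. This case is treated in \cite{FYZ,PV,Airy}, and Pons Viver \cite{PV} handles it by an exact integral with a cubic saddle point. None of these results is used below. Conversely, Lemma~\ref{lem:W} gives the asymptotic number of tree-child networks with any number $k\to\infty$ of reticulations.
\end{rmk}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}
For $n,k\ge0$ with $N\ge1$, denote the right-hand side of \eqref{eq:exact} by $I_{n,k}$. Let $\cC$ be the contour formed by the two rays $v=1+re^{\pm2\pi\ii/3}$, $r\ge0$, oriented upwards. On $\cC$ we have
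\begin{equation}\label{eq:rays}
\varphi(v)=\frac{1+r^3}3,\qquad
\abs v^2=1-r+r^2=\frac{1+r^3}{1+r},\qquad
\frac32\le\frac{\abs v^3}{\varphi(v)}=\frac{3\abs v}{1+r}\le3.
\end{equation}

\begin{lem}\label{lem:int}
For $n,k\ge0$ with $N\ge1$, we have the absolutely convergent representation
\begin{equation}\label{eq:int}
I_{n,k}=\frac{2^N}{2\pi\ii}\int_{\cC}\int_0^\infty3p^{3N-1}v^n\,\Theta(pv)\,e^{-p^3\varphi(v)}\,dp\,dv.
\end{equation}
Moreover $I_{0,k}=0$ for $k\ge1$.
\end{lem}

\begin{proof}
Expand $\Theta(pv)$ by the second series in \eqref{eq:theta}. By \eqref{eq:growth} and \eqref{eq:rays}, the absolute values of the terms of the integrand add up to at most $Cp^{3N-5/2}\abs v^{n-3/2}e^{-8p^3\varphi(v)/11}$. For fixed $n$ and $k$, the integral of this bound over $p$ is $O((1+r)^{-2n-3k})$, and $2n+3k\ge2$. We may thus integrate term by term, and the right-hand side of \eqref{eq:int} becomes
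$$2^N\sum_{m\ge0}\frac{\theta_m\Gamma(b_m)}{2\pi\ii}\int_{\cC}v^{n+3(m-1)/2}\varphi(v)^{-b_m}dv
=2^N\sum_{m\ge0}\frac{\theta_m\Gamma(b_m)}{2\pi\ii}\int_{\cC}\frac{\psi(v)^{-b_m}}{v^{k-m+1}}\,dv.$$
The zeros of $\psi$ have real part $3/2$. So $\psi^{-b_m}$ has an analytic branch, positive on the real axis, on the closed sector to the left of $\cC$, and this is the branch meant here. The last integrand is $O(\abs v^{-2n-3k})$ at infinity in that sector. Closing the contour to the left leaves the residue at $0$, which vanishes for $m>k$. This proves \eqref{eq:int}.

Now let $n=0$, fix $p>0$, and put $F(v)=\Theta(pv)e^{-p^3\varphi(v)}$. On the line $v=\frac12+\ii y$ we have $\abs{\Theta(pv)}\le\Theta(p/2)$ and $\re\varphi(v)=\varphi(\frac12)+y^2/2$. So $v^2F(v)$ is bounded on this line. By \eqref{eq:growth} and \eqref{eq:rays} it is also bounded on $\cC$.

The region between the line and $\cC$ consists of a triangle and two sectors of opening $\pi/6$. In these sectors $v^2F(v)$ has growth of order at most $3$, by \eqref{eq:growth}, so it is bounded by the Phragm\'en--Lindel\"of theorem. Hence $\cC$ can be moved to the line, where the first series in \eqref{eq:theta} can be integrated term by term. With $t=p(1-v)$ we get
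$$\frac1{2\pi\ii}\int_{\cC}F(v)\,dv
=\sum_{l\ge1}\frac{e^{a_lp-p^3/3}}{2\pi\ii\,p}\int_{p/2-\ii\infty}^{p/2+\ii\infty}e^{t^3/3-a_lt}\,dt
=\sum_{l\ge1}\frac{e^{a_lp-p^3/3}}p\Ai(a_l)=0.$$
Fubini's theorem now gives $I_{0,k}=0$.
\end{proof}

We have $I_{n,0}=2^{n-1}\Gamma(n-\frac12)/\sqrt\pi=(2n-3)!!$. In view of Lemmas~\ref{lem:rec} and~\ref{lem:int}, it remains to check that $I_{n,k}$ satisfies \eqref{eq:rec}. Let $n,k\ge1$, fix $m\le k$, and put $b=b_m$ and $j=k-m$, so that $2n+3k-3=2(b-1)+j$. Since $2\psi-v\psi'=2-v$,
$$\bigl(2(b-1)+j\bigr)[v^j]\psi^{1-b}=(b-1)[v^j](2\psi-v\psi')\psi^{-b}
=(b-1)\bigl(2[v^j]\psi^{-b}-[v^{j-1}]\psi^{-b}\bigr).$$
Multiplying by $2^{N-1}\theta_m\Gamma(b-1)$ and summing over $m$ gives
$$(2n+3k-3)I_{n-1,k}=I_{n,k}-\tfrac12I_{n+1,k-1}.$$
Therefore $I_{n,k}=W_{n,k}$, by induction on $k$ and then on $n$.

\begin{rmk}
The origin of \eqref{eq:int}, which the proof does not need, is the following. A change of variables turns \eqref{eq:rec} into the heat equation with a parabolic boundary, and such problems are solved by Airy functions, as in Groeneboom \cite{Gro}.
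\end{rmk}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Let $S_{n,k}$ be the sum of $1/\abs{\Aut X}$ over the simple networks with $n$ leaves and $k$ reticulations. Since $\sigma\to0$ in case (b), the theorem follows from the next three lemmas.

\begin{lem}\label{lem:W}
The two formulas of Theorem~\ref{thm:main} hold for $W_{n,k}$ once the factors $e^{-(1-\sigma^2)/4}$ and $e^{-1/4}$ are removed.
\end{lem}

\begin{lem}\label{lem:S}
If $k\to\infty$, then $S_{n,k}\sim e^{-(1-\sigma^2)/4}\,W_{n,k}$.
\end{lem}

\begin{lem}\label{lem:G}
For all $n\ge1$ and $k\ge0$, we have $0\le G_{n,k}-S_{n,k}\le CW_{n,k}/N$.
\end{lem}

\subsection{Reduction to a single integral}
Let $q$ be a random variable with density $q^{N-1}e^{-q}/(N-1)!$ on $(0,\infty)$. Put
$$\xi=(q/N)^{1/3},\qquad \tT(u)=\E\,\Theta(\xi u),\qquad u(v)=N^{1/3}v\,\varphi(v)^{-1/3}.$$
The substitution $q=p^3\varphi(v)$ in \eqref{eq:int} gives
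\begin{equation}\label{eq:single}
\frac{W_{n,k}}{2^N(N-1)!}=\frac1{2\pi\ii}\int_{\cC}v^n\varphi(v)^{-N}\,\tT(u(v))\,dv .
\end{equation}
This holds for $n=0$ as well, both sides being zero.

\begin{lem}\label{lem:avg}
Let $N$ be large and $0<u_0\le P$.
\begin{enumerate}[\rm(i)]
\item If $0<\rho\le1$ and $\re u\ge\rho u_0$, then $|\tT(u)|\le C\rho^{-3/2}e^{3(1-\rho)u_0}\,\Theta(u_0)$.
\item If $N\to\infty$ and $u-u_0=o(\min(1,u_0))$, then $\tT(u)\sim\Theta(u_0)$.
\item On $\cC$ we have $|\tT(u(v))|\le C(11/8)^N$. If $r\le3/2$, then also $|\tT(u(v))|\le Ce^{CPr}\,\Theta(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:theta}, the function $\Theta$ decreases on $(0,\infty)$, where $\Theta(x)\asymp(1+x^{-3/2})e^{a_1x}$, and $\abs{\Theta(u)}\le\Theta(\re u)$ for $\re u>0$. Since $\abs{a_1}<3$ and $1-\xi\rho\le1-\rho+\abs{1-\xi}$, the hypothesis of (i) gives
\begin{equation}\label{eq:Z}
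\abs{\Theta(\xi u)}\le C\rho^{-3/2}e^{3(1-\rho)u_0}\,\Theta(u_0)\,Z,\qquad Z=(1+\xi^{-3/2})e^{3P\abs{1-\xi}}.
\end{equation}
We have $\abs{1-\xi}\le\abs{q-N}/N$, $\E(N/q)^2\le C$, and $\E e^{t(q-N)}\le e^{CNt^2}$ for $\abs t\le\frac12$. So $\E Z^2\le C$ by the Cauchy--Schwarz inequality, and (i) follows.

On the disc with center $u_0$ and radius $\frac12\min(1,u_0)$ we have $\abs\Theta\le C\Theta(u_0)$. Under the hypothesis of (ii), $\xi u-u_0=o(\min(1,u_0))$ in probability, because $\xi-1$ is of order $N^{-1/2}$. Cauchy's estimate then shows that $\Theta(\xi u)/\Theta(u_0)\to1$ in probability. By \eqref{eq:Z} this ratio is bounded in $L^2$, which proves (ii).

On $\cC$ we have $\frac32q\le\abs{\xi u(v)}^3\le3q$ by \eqref{eq:rays}. So \eqref{eq:growth} gives
$$|\tT(u(v))|\le C\,\E\bigl(q^{-1/2}e^{3q/11}\bigr)\le C(11/8)^N.$$
If $r\le3/2$, then $\re u(v)=P(1-r/2)(1+r^3)^{-1/3}\ge P\max(\delta,1-Cr)$, and we apply (i) with $u_0=P$.
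\end{proof}

\subsection{Proof of Lemma \ref{lem:W} in case (a)}
Put
$$c=1-\sigma,\qquad A=1+\sigma+\sigma^2,\qquad \Lambda=Hc^2,\qquad u_0=u(c)=(3Nc^2/A)^{1/3}\le P.$$
Write $v^n\varphi(v)^{-N}=e^{h(v)}$ with $h(v)=-k\log v-N\log\psi(v)$. We must show that the right-hand side of \eqref{eq:single} is asymptotic to
\begin{equation}\label{eq:goal}
e^{h(c)}\,\Theta(u_0)/\sqrt{2\pi H}.
\end{equation}

With $s=1-v$ we have $vh'(v)=n-3Ns^2/(1+s+s^2)$, which increases with $v\in(0,1]$ and vanishes at $v=c$. So $c$ minimizes $h$ on $(0,1]$, and differentiating once more gives $h''(c)=H$.

From \eqref{eq:sigma} we get $k/N=c(1+2\sigma)/A$. Hence $c\asymp k/N$, $\sigma^2\asymp n/N$ and $\Lambda\asymp k\sigma$. The hypothesis of (a) says that $\sigma P\to\infty$. It follows that $k\sigma^3\to\infty$, since either $\sigma\ge\frac12$ or $k\asymp N$. Consequently
\begin{equation}\label{eq:orders}
\Lambda\to\infty,\qquad H\sigma^2\to\infty,\qquad \frac k{\Lambda^{3/2}}\to0,\qquad \frac{u_0^2}\Lambda\le\frac C{\sigma P}\to0.
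\end{equation}

\step{Step 1: Move the contour}
Replace the part $r\le2\sigma$ of $\cC$ by the segment $v=c+\ii y$, $\abs y\le\sqrt3\,\sigma$, which has the same endpoints. By Cauchy's theorem for each fixed $p$, this does not change \eqref{eq:int}. On the segment,
$$\varphi(v)=\varphi(c)+\sigma y^2+\ii y(\sigma^2-y^2/3).$$
For $y\ge0$, both $\arg v$ and $\arg\varphi(v)$ lie in $[0,\pi/2)$, and the case $y\le0$ is symmetric. So the ray of integration of $p$ can be turned to $\arg p=-\frac13\arg\varphi(v)$, with $pv$ and $p^3\varphi(v)$ staying in the open right half-plane. Hence \eqref{eq:single} remains valid on the new contour. We also see that
\begin{equation}\label{eq:arg}
-\pi/6\le\arg u(v)\le\arg v\qquad(y\ge0).
\end{equation}

\step{Step 2: Evaluate the integral on the segment}
Write $v=c(1+\ii z)$ and $z=x/\sqrt\Lambda$. Then $dv=\ii\,dx/\sqrt H$, and $x$ ranges over $\abs x\le\sigma\sqrt{3H}$, a bound which tends to infinity. On the segment $\abs\psi\asymp1$, so $\abs{c^3h'''(v)}\le Ck$ and $\abs{\log(u(v)/u_0)}\le C\abs z$. For fixed $x$, \eqref{eq:orders} and Lemma~\ref{lem:avg}(ii) give
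\begin{equation}\label{eq:point}
e^{h(v)-h(c)}\,\frac{\tT(u(v))}{\Theta(u_0)}\longrightarrow e^{-x^2/2}.
\end{equation}

To dominate the left-hand side, put $t=y^2\le3$. Then $\abs v^2=c^2+t$ and
$$Q(t):=9\abs{\psi(v)}^2=A^2+(2A-3)t+t^2\le27A^2.$$
Using $k/N=c(1+2\sigma)/A$, we compute
$$-\frac{d}{dt}\re h=\frac{k}{2(c^2+t)}+\frac{NQ'(t)}{2Q(t)}
=\frac{3N}{2A}\cdot\frac{cA\sigma(2+\sigma)+3\sigma^2t+(1+\sigma)t^2}{(c^2+t)\,Q(t)}\ge\frac{\Lambda}{54(c^2+t)}.$$
Therefore
\begin{equation}\label{eq:decay}
\bigl|e^{h(v)-h(c)}\bigr|\le(1+z^2)^{-\Lambda/54}.
\end{equation}
Next, $\abs{u(v)}\ge\delta u_0$, and \eqref{eq:arg} gives $\cos\arg u(v)\ge c/(2\abs v)$. Together with the bound on $\log(u(v)/u_0)$, this shows that
$$\re u(v)\ge u_0\max\Bigl(\frac\delta{1+\abs z},\,1-C\abs z\Bigr).$$
By Lemma~\ref{lem:avg}(i), we get $|\tT(u(v))|\le C(1+z^2)\,e^{Cu_0\min(\abs z,1)}\,\Theta(u_0)$. Now $u_0=o(\sqrt\Lambda)$ and $\sqrt\Lambda\min(\abs z,1)\le1+2\Lambda\log(1+z^2)$. So the modulus of the left-hand side of \eqref{eq:point} is eventually at most
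$$C(1+x^2/\Lambda)^{-\Lambda/60}\le C(1+x^2/60)^{-1}.$$
By dominated convergence, the contribution of the segment is asymptotic to \eqref{eq:goal}.

\step{Step 3: Discard the rays}
On the rays, \eqref{eq:rays} gives
$$|e^{h(v)}|=3^N(1+r^3)^{-(N-n/2)}(1+r)^{-n/2}.$$

Consider first $2\sigma\le r\le3/2$. This range occurs only if $c\ge\frac14$, and then $\Lambda\asymp H\asymp N\sigma$. The last formula, together with \eqref{eq:decay} at $r=2\sigma$, gives $|e^{h(v)-h(c)}|\le e^{-\delta Nr^3}$. By Lemma~\ref{lem:avg}(iii) and $\Theta(P)\le\Theta(u_0)$, the contribution of this range, divided by \eqref{eq:goal}, is at most
$$C\sqrt{\sigma P}\int_{2\sigma P}^\infty e^{Cs-\delta s^3}\,ds=o(1).$$

Now let $r\ge\max(2\sigma,3/2)$. Then $\abs v\ge c$, $A\le1+r/2+r^2/4$ and $9\abs{\psi(v)}^2=(1+r)(1+r^3)$. Moreover, for $r\ge3/2$,
$$(1+r)(1+r^3)-2\Bigl(1+\frac r2+\frac{r^2}4\Bigr)^2=\frac78r^4+\frac12r^3-\frac32r^2-r-1>0.$$
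Hence $|e^{h(v)-h(c)}|\le\bigl(A/\abs{3\psi(v)}\bigr)^N\le C\,2^{-N/2}r^{-2}$. As $11/8<\sqrt2$, Lemma~\ref{lem:avg}(iii) bounds the contribution of this range by $Ce^{h(c)-\delta N}$. This is negligible, because $\Theta(u_0)\ge e^{a_1P}$ and $H\le CN^2$. Case (a) is proved.

\subsection{Proof of Lemma \ref{lem:W} in case (b)}
Put $\zeta=n/P$. It suffices to treat sequences along which $\zeta$ tends to a limit $\zeta_0\ge0$. Since \eqref{eq:single} vanishes for the pair $(0,N)$, we may replace $v^n$ by $v^n-1$ in it. Substituting $v=1-t/P$, we get
$$\frac{P\,W_{n,k}}{6^N(N-1)!\,e^{a_1P}\,\zeta}
=\frac1{2\pi\ii}\int\frac{(1-t/P)^n-1}\zeta\Bigl(1-\frac{t^3}{3N}\Bigr)^{-N}\frac{\tT(u(v))}{e^{a_1P}}\,dt,$$
where $t$ runs upwards along the rays $\arg t=\pm\pi/3$, and $\abs t=Pr$.

For $r\ge3/2$ we have $\abs{v^n-1}\le2(1+r^3)^{n/2}$ and $1+r^3>4$. Since $n=o(N)$, this part of the integral is exponentially small by Lemma~\ref{lem:avg}(iii). For $r\le3/2$, the same lemma bounds the integrand by $C\abs te^{(C+\zeta)\abs t-\delta\abs t^3}$.

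For fixed $t$ we have $\xi u(v)=P-t+o(1)$ in probability, and $\Theta(u)\sim e^{a_1u}$ as $\re u\to\infty$. With the $L^2$ bound from \eqref{eq:Z}, this gives $\tT(u(v))e^{-a_1P}\to e^{-a_1t}$. By dominated convergence, the right-hand side above tends to
$$\frac1{2\pi\ii}\int\frac{e^{-\zeta_0t}-1}{\zeta_0}\,e^{t^3/3-a_1t}\,dt=\frac{\Ai(a_1+\zeta_0)}{\zeta_0}.$$
If $\zeta_0=0$, the two quotients are to be read as $-t$ and $\Ai'(a_1)$. The function $\Ai(a_1+\zeta)/\zeta$ is continuous and positive on $[0,\infty)$, so case (b) follows.

\subsection{Double edges: proof of Lemma \ref{lem:S}}
For $n,k\ge1$, two applications of Lemma~\ref{lem:rec} give
$$W_{n,k}\ge\tfrac12W_{n+1,k-1}\ge\tfrac12(2n+3k-4)W_{n,k-1}\ge\tfrac12(N-1)W_{n,k-1}.$$
Since $(N-1)\cdots(N-j)\ge((N-1)/e)^j$, it follows that
\begin{equation}\label{eq:crude}
W_{n,k-j}\le(4e/N)^j\,W_{n,k}\qquad(0\le j\le k).
\end{equation}

Passing to a subsequence, we may assume that $\sigma$ converges and that (a) or (b) holds. We claim that, for fixed $j$,
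\begin{equation}\label{eq:ratio}
\frac{W_{n,k-j}}{W_{n,k}}\sim\Bigl(\frac{1-\sigma^3}{6N}\Bigr)^j.
\end{equation}
In case (b) this is immediate from Lemma~\ref{lem:W}. In case (a), mark with a star the quantities belonging to $(n,k-j)$. The map $\sigma\mapsto\sqrt{3\sigma^2/A}$ has a positive derivative on $[0,1]$, so $\sigma^*-\sigma=O(\sigma/N)$. Hence $c^*/c$, $H^*/H$ and $u_0^*/u_0$ are all $1+O(1/k)$. As $u_0=O(k^{1/3})$, we get $\Theta(u_0^*)\sim\Theta(u_0)$. Finally, $h^*=h+j\log\varphi$, and the minimizing property of $c$ and $c^*$ gives
$$\varphi(c^*)^j\le e^{h^*(c^*)-h(c)}\le\varphi(c)^j.$$
Since $\varphi(c^*)\sim\varphi(c)=(1-\sigma^3)/3$, Lemma~\ref{lem:W} yields \eqref{eq:ratio}.

Let $\beta$ be the number of double edges in a uniformly random element of $\cO_{n,k}$. By the proof of Lemma~\ref{lem:rec}, we have $\Pr(\beta=0)=S_{n,k}/W_{n,k}$. A double edge goes from a tree vertex to a reticulation, and distinct double edges have no common vertex. To {\em erase} one is to replace it, together with the edge before it and the edge after it, by a single edge.

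Erasing $j$ marked double edges is a bijection onto the pairs formed by an element of $\cO_{n,k-j}$ and a multiset of $j$ of its $2n+3(k-j)-1$ edges. Thus
\begin{equation}\label{eq:moments}
\E\binom\beta j=\binom{2n+3k-2j-2}j\frac{W_{n,k-j}}{2^j\,W_{n,k}}\le\frac{(6e)^j}{j!},
\end{equation}
where the inequality comes from \eqref{eq:crude}. Since $(2n+3k)/N=3(1+\sigma)/A$, \eqref{eq:ratio} shows that for fixed $j$
$$\E\binom\beta j\sim\frac1{j!}\Bigl(\frac{1-\sigma^2}4\Bigr)^j.$$
The lemma follows by dominated convergence in $\Pr(\beta=0)=\sum_j(-1)^j\,\E\binom\beta j$.

\subsection{Automorphisms: proof of Lemma \ref{lem:G}}
Among the networks with $n$ leaves and $k$ reticulations, let $U_{n,k}$ count all of them, and let $R_{n,k}$ count the simple ones that have a nontrivial automorphism. Neither count is weighted. Clearly $0\le G_{n,k}-S_{n,k}\le R_{n,k}$.

\step{Step 1: Bound $U$ in terms of $G$}
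Erasing double edges one at a time reduces any network to a simple one, say in $j$ steps. Each reverse step replaces an edge by four edges. So the original network is determined by the simple one and a forest of plane $4$-ary trees with $j$ inner nodes in all, one tree for each edge of the simple network. Such a forest has at most $4N$ nodes and is determined by the positions of its inner nodes in postorder. Hence
\begin{equation}\label{eq:U}
U_{n,k}\le\sum_{j=0}^k\binom{4N}jG_{n,k-j}.
\end{equation}

\step{Step 2: Bound $R$ in terms of $U$}
Let $X$ be counted by $R_{n,k}$. By Lemma~\ref{lem:rec} it has an automorphism $g$ of order $2$. At a fixed vertex, $g$ either fixes all incident edges or exchanges two of them. In the second case we call the vertex a {\em fold}. At a vertex moved by $g$, all three edges are moved.

Form the quotient graph $X/g$. It is acyclic, because a directed cycle would lift to an infinite directed walk in $X$. In $X/g$ each fold has degrees $(1,1)$, and the other vertices keep their degrees. Suppressing the folds gives a network $Y$ with $n$ leaves and, say, $k-j$ reticulations. Let $D$ be the set of vertices of $Y$ that come from moved vertices. Comparing the numbers of vertices of $X$ and $Y$, we see that $\abs D$ plus the number of folds equals $2j$.

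Color red the edges of $X/g$ that come from moved edges. In the graph formed by the red edges, the folds have degree $1$ and the vertices of $D$ have degree $3$. So each red component has an even number of vertices. It contains a fold, since $X/g$ is connected and the edge at the root is not red. No red edge joins two folds, since $X$ is simple, and there are no loops. Therefore each red component has at least four vertices. It follows that $j\ge2$ and that $D$ induces at most $j/2$ components in $Y$.

Given $Y$ and $j$, there are at most $4^j(2N)^{j/2}9^{2j}$ such sets $D$. Indeed, it is enough to choose the sequence of sizes of the components, a vertex in each component, and for each component of size $s$ a walk of length $2s-2$ that covers it.

Along an edge of $Y$, red and non-red edges of $X/g$ alternate. Only the first and the last can be red, and they are red exactly when the corresponding endpoint lies in $D$. So $Y$ and $D$ determine $X$, except at the edges of $Y$ with both ends in $D$, of which there are at most $3j$. Such an edge either carries two folds, or is red and lifts to one of the two matchings between the preimages of its ends. This leaves at most $3^{3j}$ choices. We conclude that
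\begin{equation}\label{eq:R}
R_{n,k}\le\sum_{j=2}^kC^jN^{j/2}\,U_{n,k-j}.
\end{equation}

\step{Step 3: Close the induction}
Suppose that $G_{n,k'}\le KW_{n,k'}$ for all $k'<k$. By \eqref{eq:U} and \eqref{eq:crude}, we have $U_{n,k'}\le e^{16e}KW_{n,k'}$ for $k'<k$. By \eqref{eq:R} and \eqref{eq:crude}, there are absolute constants $C_0$ and $N_0\ge2C_0$ such that
\begin{equation}\label{eq:Rfinal}
R_{n,k}\le C_0K\,W_{n,k}/N\qquad\text{if }N\ge N_0.
\end{equation}
In that case $G_{n,k}\le S_{n,k}+R_{n,k}\le(1+K/2)W_{n,k}$.

Choose $K\ge2$ so that $G_{n,k}\le KW_{n,k}$ for the finitely many pairs with $N<N_0$. By induction on $k$, this inequality holds for all pairs, and so \eqref{eq:Rfinal} holds too. Enlarging the constant to cover $N<N_0$ proves Lemma~\ref{lem:G}, and completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem \ref{thm:vertex}}\label{sec:vertex}
Let $V=2N-1$. The automorphism group of a simple network acts freely on the $V!$ labelings of its non-root vertices. Forgetting the original leaf labels, we see that there are $V!\,S_{n,N-n}/n!$ vertex-labeled simple networks with $n$ leaves. Thus
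\begin{equation}\label{eq:L}
\frac{L_V}{V!\,W_{1,N-1}}=\sum_{n=1}^N\frac1{n!}\cdot\frac{S_{n,N-n}}{W_{1,N-1}}.
\end{equation}
For fixed $n$, Lemma~\ref{lem:W} gives
$$W_{n,N-n}\sim n\Ai'(a_1)\,6^N(N-1)!\,P^{-2}e^{a_1P}.$$
So, by Lemma~\ref{lem:S}, the $n$-th term of \eqref{eq:L} tends to $e^{-1/4}/(n-1)!$. By \eqref{eq:rec}, we also have $S_{n,N-n}\le W_{n,N-n}\le2^{n-1}W_{1,N-1}$. Dominated convergence shows that the sum \eqref{eq:L} tends to $e^{3/4}$. This proves the statement about the leaves, and gives
$$L_V\sim e^{3/4}\Ai'(a_1)\,V!\;6^N(N-1)!\,P^{-2}e^{a_1P}.$$
It remains to substitute
$$V!\sim\sqrt{2\pi V}\Bigl(\frac Ve\Bigr)^V,\qquad
6^N(N-1)!\sim\sqrt{12\pi}\Bigl(\frac{3V}e\Bigr)^{V/2},\qquad
P=\Bigl(\frac{3V}2\Bigr)^{1/3}+o(1).$$

\begin{rmk}
Some authors allow double edges in phylogenetic networks. A network $X$ with $\beta$ double edges has $2^\beta V!/\abs{\Aut X}$ distinct vertex labelings. For fixed $n$ we have $\E2^\beta=\sum_j\E\binom\beta j\to e^{1/4}$, and $\E2^\beta$ is uniformly bounded by \eqref{eq:moments}. So under that convention Theorem~\ref{thm:vertex} holds with $\gamma\sqrt e$ in place of $\gamma$.
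\end{rmk}

\section{An open problem}\label{sec:open}
By Theorems~\ref{thm:code} and~\ref{thm:exact}, the number of ballot partitions is
\begin{equation}\label{eq:open}
\abs{\Pi_{n,k}}=2^{N+k}\sum_{m=0}^k\theta_m\,\Gamma(b_m)\,[v^{k-m}]\psi(v)^{-b_m}.
\end{equation}
The first coefficients are $\theta_0=1/(2\sqrt\pi)$, $\theta_1=-1/4$ and $\theta_2=5/(24\sqrt\pi)$. For instance, for $n=1$ and $k=2$ the right-hand side is
$$32\Bigl(\frac{85}{64}-\frac32+\frac{25}{64}\Bigr)=7.$$
This agrees with the three networks with one leaf and two reticulations, which give rise to $4$, $2$ and $1$ ordered networks.

Up to normalization and sign, the $\theta_m$ are Wright's constants, which govern the number of connected graphs with $m$ independent cycles \cite{Jan}. This suggests that \eqref{eq:open} comes from a sieve over undirected graphs.

\step{Open problem}
Give a combinatorial proof of \eqref{eq:open}, for example by a sign-reversing involution.

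\end{document}
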